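\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Abel--Hilbert transform and the semiclassical limit of the focusing Nonlinear Schr\"odinger Equation: a criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

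{\bf Abstract.} Tovbis and Venakides proposed an Abel--Hilbert (AH) transform of the initial data $A(x)e^{iS(x)/\e}$ as the semiclassical limit of the scattering transform for the focusing Nonlinear Schr\"odinger Equation (NLS). We relate it to the true scattering data and the true solution when $S'$ is monotone. The AH transform splits into two holomorphic functions, which are the limits of the two scattering coefficients. For expanding pulses ($S''>0$) we prove that the NLS solution follows the modulation equations up to a given time if and only if the transmission coefficient obeys an explicit inequality. For a class of data with two free functions, the AH transform gives the reflection coefficient with relative error $O(\e)$, and the modulation equations are valid for all $t>0$. Both conclusions are false for general analytic data. We give an explicit pulse whose modulation equations have a global analytic solution that the NLS solution does not follow.

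\section{Introduction}\label{intro}

The focusing Nonlinear Schr\"odinger equation
\be\label{NLS}
i\e q_t+\hf\e^2q_{xx}+|q|^2q=0,\qquad q(x,0,\e)=A(x)e^{iS(x)/\e},
\ee
is solved by the scattering transform for the Zakharov--Shabat (ZS) system, the first equation of the Lax pair \cite{ZS}
\be\label{Lax}
\e W_x=\begin{pmatrix}-iz&q\\-\bar q&iz\end{pmatrix}W,\qquad
\e W_t=z\e W_x+\frac i2\begin{pmatrix}|q|^2&\e q_x\\ \e\bar q_x&-|q|^2\end{pmatrix}W .
\ee
We write $z=s+iy$ and $\theta=xz+tz^2$, and denote the open upper halfplane by $\C^+$. For $y\ge0$ the Jost solutions $\Psi_\pm$ are fixed by $\Psi_-e^{i\theta/\e}\to e_1$ as $x\to-\infty$ and $\Psi_+e^{-i\theta/\e}\to e_2$ as $x\to+\infty$. The functions
\[
D=\det(\Psi_-,\Psi_+)\quad(y\ge0),\qquad N=\Psi_-\cdot\overline{\Psi_+}\quad(y=0)
\]
do not depend on $x,t$, and $|D|^2+|N|^2=1$ on $\R$. The transmission and reflection coefficients are $1/D$ and $r=N/D$. The zeros of $D$ in $\C^+$ are the eigenvalues (solitons), which we count with multiplicity.

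The formal leading order of $q$ as $\e\to0$ is the {\it semiclassical solution} $q_0=A(x,t)e^{iS(x,t)/\e}$. Here $\alpha=a+ib=-\hf S_x+iA$ solves the elliptic {\it modulation equations}
\be\label{mod}
a_t=2aa_x-bb_x,\qquad b_t=2ab_x+ba_x .
\ee
Let $\mu_\pm=a(\pm\infty)$, let $\Sigma$ be the curve traced by $\alpha(x)=\alpha(x,0)$, and let $x(z)$, $z\in\Sigma$, be the inverse function. Let
\[
R=\sqrt{(z-a)^2+b^2}
\]
be cut along the segment $[\bar\alpha,\alpha]$, with $R\sim z$ at infinity. Tovbis and Venakides \cite{TV} introduced the {\it AH transform}
\be\label{AH}
f_0(z)=\int_{x(z)}^\infty(z-a-R)\,dx+z\,x(z)+\hf S(x(z)),\qquad z\in\Sigma .
\ee
(Their radical is $-R$, and we have fixed their free real constant.) Their main theorem says that $x(z)$ is recovered from $f_0$ by the first moment condition of the inverse scattering problem. This identity involves neither $r$ nor $q$. Two further claims are stated in \cite{TV} as expectations:
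\begin{itemize}
\item[{\bf E1}] $\frac{i\e}2\ln r\to f_0$, in the domain of analyticity, for a wide class of analytic data;
\item[{\bf E2}] $q_0$ is the leading order of $q$, under requirements that are left unspecified.
\end{itemize}

For analytic data {\bf E2} is known for a short time \cite{Ger,Tho}. The results for longer times rest on the steepest descent method, which needs very precise scattering data. They concern explicitly solvable potentials \cite{KMM,TVZ1,JM}, or solutions whose scattering data are prescribed, so that the initial data are modified \cite{KMM,TVZ3,BT,BJM}. Since \eqref{mod} is elliptic, such a modification need not be harmless; see \cite{CM} for numerical evidence of this sensitivity. The direct problem has been treated rigorously for $S\equiv0$ and for $A=S=\sech 2x$, see the survey \cite{FHK} and the earlier formal theory \cite{Mil}. For real $z$ it is an adiabatic two-level problem, and \cite{JKP} gives the asymptotics of $|D|$ under a global hypothesis on Stokes lines.

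This paper studies {\bf E1} and {\bf E2} for the unmodified data \eqref{NLS} with monotone $a$. Complex conjugation of $q$ changes the signs of $a$ and $t$, and replaces $r(z)$, $f_0(z)$ by $\overline{r(-\bar z)}$, $-\overline{f_0(-\bar z)}$. We therefore take $a$ decreasing, so that the pulse expands for $t>0$. Then $\Sigma$ is a graph over $I=(\mu_+,\mu_-)$. We denote by $\E$ the open region between $I$ and $\Sigma$.

In Section \ref{split} we show that $2f_0=F+G$ on $\Sigma$, where $F$ is holomorphic outside $\E$, $G$ is holomorphic inside, and
\[
D\sim e^{iF/\e}\ \text{ outside }\overline\E,\qquad N\sim ie^{-iG/\e}\ \text{ on }I .
\]
The data need not be analytic for this. In Section \ref{expand} we construct global solutions of \eqref{mod} from the continuation of $F$ into $\E$.

Our main result is Theorem \ref{main}. We say that {\it $q$ follows $q_0$ on $[0,T]$} if, for every $h\in\R$,
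\be\label{follow}
q(x+\e h,t)\,\overline{q(x,t)}\longrightarrow b^2(x,t)\,e^{-2ia(x,t)h}\quad\text{in }L^1(\R\times[0,T])\text{ as }\e\to0 .
\ee
This is strong convergence of the amplitude and of the local wave number. It holds in particular if $q-q_0\to0$ in $L^2(\R\times[0,T])$. For expanding solutions we prove that \eqref{follow} is {\it equivalent} to
\be\label{crit}
\limsup_{\e\to0}\ \e\ln|D(z,\e)|\ \le\ \Lambda_T(z):=\int_\R\big(\Im R(x,T,z)-y\big)\,dx\qquad\text{for all }z\in\C^+ .
\ee
The proof replaces steepest descent by a maximum principle, so it needs only the exponential size of $D$.

Section \ref{examples} shows that both outcomes occur. For strongly chirped analytic data, {\bf E1} holds on $I$ and \eqref{follow} holds for every $T$ (Theorem \ref{good}). For an arbitrarily small analytic deformation of the first example of \cite{TV}, {\bf E1} fails and $q$ ceases to follow $q_0$, although $q_0$ stays analytic forever (Theorem \ref{bad}). Thus the semiclassical solution can break without a gradient catastrophe.

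\begin{remark}
Our statements about scattering data cover both directions of monotonicity. Those about $q$ cover only the expanding direction, which is $t<0$ for the increasing $a$ used in the examples of \cite{TV}. We do not treat the compressive direction or the case $S\equiv0$. Also, \eqref{follow} gives no rate, and it does not determine a slowly varying phase factor of $q$.
\end{remark}

\section{Splitting formula for the AH transform}\label{split}

In this section $t=0$, and the data satisfy the following conditions {\bf (A)}:
\begin{enumerate}
\item $\alpha\in C^1(\R)$, $b>0$, and $b,\alpha'\in L^1(\R)$;
\item $a$ is strictly decreasing.
\end{enumerate}
For $s\in I$ define $\xi(s)$ by $a(\xi(s))=s$. Besides $R$ we use the root $P=\sqrt{(z-a)^2+b^2}$ with $\Re P\ge0$. For every $x$ it is holomorphic in $z$ near each point of $\E\cup I$. For $y\ge0$ we have
\be\label{Rest}
R=\sign(s-a)P,\quad 0\le\Im R\le y,\quad |z-a-R|\le\min\Big(b,\frac{b^2}{|z-a|}\Big),\quad |P-b|\le|z-a| ,
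\ee
the first relation for $s\ne a$. The function $\Im R$ is continuous and vanishes on the cut.

With $\sigma_j$ the Pauli matrices, the substitution $W=e^{iS\sigma_3/2\e}Y$ turns the ZS system into
\be\label{Y}
\e Y'=BY,\qquad B=\begin{pmatrix}-i(z-a)&b\\-b&i(z-a)\end{pmatrix}.
\ee
The Jost solutions become the solutions $Y_\pm$ for which $e^{\mp i(zx+S/2)/\e}Y_\pm$ tends to $e_2$ at $+\infty$, respectively to $e_1$ at $-\infty$. The following lemma is the classical adiabatic estimate. We allow complex $a,b$ for later use.

\begin{lemma}\label{WKB}
Let $a,b\in C^1[x_0,\infty)$ be complex valued, with $b,a',b'\in L^1$, $\mu_+\in\R$ and $\Im S$ bounded. Let $K\subset\overline{\C^+}$ be compact. Suppose that $\lambda$ is a continuous, zero-free root of $(z-a)^2+b^2$ on $[x_0,\infty]\times K$, with $\Im\lambda\ge0$ and $\lambda(\infty,z)=z-\mu_+$. Define $\gamma$ by $e^{2i\gamma}=(z-a+ib)/\lambda$, $\gamma(\infty)=0$. Then, uniformly,
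\[
Y_+=e^{ig_+/\e}\big(e^{-i\gamma\sigma_1}e_2+o(1)\big),\qquad g_+=zx+\hf S+\int_x^\infty(z-a-\lambda)\,dx' .
\]
Under the corresponding assumptions on $(-\infty,x_0]$, with $\gamma(-\infty)=0$,
\[
Y_-=e^{-ig_-/\e}\big(e^{-i\gamma\sigma_1}e_1+o(1)\big),\qquad g_-=zx+\hf S-\int_{-\infty}^x(z-a-\lambda)\,dx' .
\]
If $a'',b''\in L^1$, the errors are $O(\e)$.
\end{lemma}

\begin{proof}
We have $B=-i\lambda e^{-i\gamma\sigma_1}\sigma_3e^{i\gamma\sigma_1}$ and $\gamma'=((z-a)b'+a'b)/2\lambda^2\in L^1$. Hence $Y_+=e^{ig_+/\e}e^{-i\gamma\sigma_1}m$, where
\[
m_1(x)=-i\int_x^\infty e^{\frac{2i}\e\int_x^v\lambda}\,\gamma'm_2\,dv,\qquad m_2(x)=1-i\int_x^\infty\gamma'm_1\,dv .
\]
The exponential has modulus at most $1$. So $m$ and the total variation of $m_2$ are bounded uniformly in $\e$. If $\gamma'/\lambda\in W^{1,1}$, integration by parts gives $m_1=O(\e)$. In general we approximate $\gamma'/\lambda$ in $L^1$ by such functions, uniformly in $z\in K$, and get $m_1=o(1)$. The second equation then gives the same bound for $m_2-1$. The proof for $Y_-$ is identical.
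\end{proof}

Define
\begin{align}
F(z)&=\int_\R(z-a-R)\,dx, && z\in\overline{\C^+}\setminus\overline\E,\label{F}\\
G(z)&=2zx+S(x)+\int_x^\infty(z-a-P)\,dx'-\int_{-\infty}^x(z-a+P)\,dx', && z\in\E\cup I.\label{G}
\end{align}
Differentiation shows that $G$ does not depend on $x$. It is real on $I$.

\begin{theorem}\label{splitth}
Let conditions {\bf (A)} hold.
\begin{enumerate}
\item[(i)] $F$ and $G$ are holomorphic, extend continuously to $\Sigma$, and $2f_0=F+G$ on $\Sigma$.
\item[(ii)] $D=e^{iF/\e}(1+o(1))$ locally uniformly in $\overline{\C^+}\setminus\overline\E$, and $N=ie^{-iG/\e}(1+o(1))$ locally uniformly on $I$. The errors are $O(\e)$ if $\alpha''\in L^1$.
\item[(iii)] If there are no eigenvalues for small $\e$, then $F$ continues analytically to $\C^+$, $f_0$ continues to $\E$, and $\frac{i\e}2\ln r\to f_0$ on $I$ as distributions, for a suitable branch. Here $\ln D$ and $f_0$ are understood on $I$ as distributional boundary values.
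\end{enumerate}
\end{theorem}

\begin{proof}
Analyticity and continuity follow from \eqref{Rest} and dominated convergence. For $z\in\Sigma$ take $x=x(z)$ in \eqref{G}. Then $R=P$ to the right of $x$ and $R=-P$ to the left. Adding \eqref{F} and \eqref{G} gives twice \eqref{AH}.

For $z\notin\overline\E$, Lemma \ref{WKB} applies on the whole line with $\lambda=R$. The quotient $(z-\bar\alpha)/(z-\alpha)$ is never negative, and $e^{2i\gamma}$ is its principal square root. So the same $\gamma$ serves for both Jost solutions, and $D=e^{i(g_+-g_-)/\e}(1+o(1))$ with $g_+-g_-=F$.

For $z\in I$ apply the lemma to $Y_\pm$ with $\lambda=\pm P$. At $x=\xi(z)$ we have $\gamma=\pm\pi/4$, so the leading vectors of $Y_+$ and $Y_-$ are $(-i,1)/\sqrt2$ and $(1,i)/\sqrt2$. Hence $N=e^{-i(g_++g_-)/\e}(i+o(1))$ with $g_++g_-=G$.

In case (iii) the functions $F_\e=-i\e\ln D$ are holomorphic in $\C^+$. They have $\Im F_\e\ge0$, since $|D|\le1$ (see \eqref{apriori} below), and they converge to $F$ outside $\overline\E$. By Vitali's theorem they converge in $\C^+$. The Herglotz bound $|F_\e|\le C(1+|z|^2)/y$ implies that their boundary values converge as distributions. Finally, $i\e\ln r=G+F_\e+o(1)$.
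\end{proof}

\section{Expanding solutions of the modulation equations}\label{expand}

From now on the data satisfy conditions {\bf (B)}:
\begin{enumerate}
\item $b>0$ and $a'<0$ on $\R$;
\item $b$ and $a'$ are Schwartz functions.
\end{enumerate}
Then $q(\cdot,t,\e)$ is a Schwartz function for every $t$. We call a $C^1$ solution of \eqref{mod} on $\R\times[0,T]$ with these data {\it expanding} if $b>0$, $a_x<0$, and $\alpha\to\mu_\pm$ as $x\to\pm\infty$ uniformly in $t$. It is {\it global} if it is defined and expanding for every $T$.

Let $\Sigma_t$, $\E_t$, $\xi_t$ be the objects $\Sigma,\E,\xi$ built from $\alpha(\cdot,t)$. For $z\in\C^+$ put
\be\label{psi}
\psi_+=-\Im\theta+\int_x^\infty(\Im R-y)\,dx',\qquad \psi_-=\Im\theta+\int_{-\infty}^x(\Im R-y)\,dx' .
\ee
For $s\in I$ put $\psi_\pm^t(z)=\psi_\pm(\xi_t(s),t,z)$. Note that $\psi_++\psi_-=\Lambda_t$, and that $\Lambda_0=-\Im F$ outside $\overline{\E_0}$.

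\begin{lemma}\label{geom}
An expanding solution has the following properties.
\begin{enumerate}
\item[(i)] $\int b^2dx$ is constant, $b(\cdot,t)\in L^1$, and the height $b(\xi_t(s),t)$ of $\Sigma_t$ strictly decreases in $t$.
\item[(ii)] $d\psi_\pm=\mp\Im\big[R\,(dx+(z+a)dt)\big]$ in the region $\pm(s-a(x,t))>0$.
\item[(iii)] $\Lambda_t(z)$ is continuous in $t$, and is constant once $z\notin\E_t$. While $z\in\E_t$,
\[
\partial_t\psi_+^t=\partial_t\psi_-^t=\hf\partial_t\Lambda_t=-y\sqrt{b^2(\xi_t(s),t)-y^2}<0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The density $b^2$ is transported with the bounded velocity $-2a$. So $\int b^2$ is constant and $\int(1+x^2)b^2$ stays finite, which gives $b\in L^1$. By \eqref{mod}, the height of $\Sigma_t$ has time derivative $b|\alpha_x|^2/a_x<0$.

Equations \eqref{mod} give $R_t=((z+a)R)_x$ off the cut. Also $\Im((z+a)R)\to\Im z^2$ as $x\to\pm\infty$, uniformly in $t$. This proves (ii), and shows that $\Lambda_t(z)$ is constant when $s\notin I$.

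For $s\in I$ we integrate (ii) along the curve $x=\xi_t(s)$, using the one-sided limits of $R$. For $y\ge b$ the two limits are equal, so $\psi_+^t+\psi_-^t$ is constant. For $y<b$ they are the real numbers $\pm\sqrt{b^2-y^2}$, which gives the formula in (iii).
\end{proof}

The hodograph transformation reduces \eqref{mod} to an axially symmetric Laplace equation; see \cite{TZ} for this classical fact. It leads to the following existence result.

\begin{proposition}\label{global}
Suppose that $F$ continues analytically to $\C^+$, with $\Im F\ge0$ and $\liminf_{z\to s}\Im F(z)>0$ for every $s\in I$. Then there is a global expanding solution. It is real analytic for $t>0$.
\end{proposition}

\begin{proof}
The function $F$ is real on $\R\setminus\overline I$ and vanishes at infinity. So $F(z)=\int(s'-z)^{-1}d\sigma(s')$, where $\sigma$ is a finite positive measure on $\overline I$. Locally on $I$ it dominates a positive multiple of Lebesgue measure.

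Regard $a$ as a coordinate along an axis in $\R^5$, and $b$ as the distance from that axis. Let $\Omega\subset\R^5$ be the open solid obtained by rotating $\E\cup I$. Let $\nu$ be the rotation invariant measure on $\partial\Omega$ that projects to $\hf b^2dx$ on $\Sigma$. With $V^\nu(p)=\int|p-p'|^{-3}d\nu(p')$, define
\[
t(a,b)=\hf(V^\sigma-V^\nu).
\]

{\it Boundary values.} At a point $z>\mu_-$ of the axis, $V^\nu=\hf\int b^2R^{-3}dx=-\hf F''(z)=V^\sigma$. An axially symmetric harmonic function is determined by its values on a segment of the axis. Hence $t=0$ outside $\overline\Omega$. By continuity of single layer potentials, $t=0$ on $\Sigma$, and so $t$ is smooth up to $\Sigma$ from inside. The surface density of $\nu$ is $(4\pi^2b|\alpha'|)^{-1}$, and $-\Delta|p|^{-3}=8\pi^2\delta$. The jump relation for the normal derivative therefore gives
\be\label{grad}
(t_a,t_b)=\frac{(-b',a')}{b|\alpha'|^2}\quad\text{on }\Sigma .
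\ee

{\it Monotonicity.} Let $\nu'$ be the part of $\nu$ over a compact arc of $\Sigma$. The function $V^\sigma-V^{\nu'}$ is superharmonic off the support of $\nu'$. It is continuous and nonnegative at the points of that support, and it vanishes at infinity. So it is nonnegative. Letting $\nu'\uparrow\nu$ gives $t\ge0$. As $t$ is superharmonic and nonzero in $\Omega$, it is positive there.

We now use a reflection argument. Let $p_2$ be a coordinate transversal to the axis, let $\beta>0$, and let $p^*$ be the mirror image of $p$ in the plane $p_2=\beta$. If $p\in\overline\Omega$ and $p_2>\beta$, then $p^*\in\Omega$, because $\Sigma$ is a graph. So $t(p^*)-t(p)$ is superharmonic in $\Omega\cap\{p_2>\beta\}$. It is zero on the flat part of the boundary and positive on the rest. Hopf's lemma gives $t_b<0$ in $\E$.

By the lower bound on $\sigma$, we have $t\to\infty$ as $b\to0$ for each $a\in I$. Thus $(a,t)\in I\times[0,\infty)$ are global coordinates on $\E\cup\Sigma$.

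{\it Inversion.} In $\E$ we have $t_{aa}+t_{bb}+3t_b/b=0$. This says that the form
\be\label{hod}
dx=b(t_b\,da-t_a\,db)-2a\,dt
\ee
is closed. By \eqref{grad}, it has a primitive $x$ equal to $x(z)$ on $\Sigma$. At fixed $t$ we have $\partial x/\partial a=b|\nabla t|^2/t_b<0$. So the map $(a,b)\mapsto(x,t)$ is injective, with Jacobian $b|\nabla t|^2$. Inverting the Jacobi matrix shows that the inverse map solves \eqref{mod}, with $a_x<0$.

It remains to see that $x(a,t)\to\pm\infty$ as $a\to\mu_\pm$. In the coordinates $(a,t)$ the first equation of \eqref{mod} reads $x_t=-2a+bb_a$. Therefore
\[
\int_{a_1}^{a_2}\big[x(a,t)-x(a,0)+2at\big]da=\hf\int_0^t\big[b^2(a_2,t')-b^2(a_1,t')\big]dt'\ge-\frac t2\,b^2(a_1,0).
\]
The last term tends to $0$ as $a_1\downarrow\mu_+$. If $x(\cdot,t)$ were bounded above, the integrand on the left would be less than $-1$ near $\mu_+$, a contradiction. The end $\mu_-$ is treated in the same way. Finally, for $t\le T$ and $x>\max_{t\le T}x(a_2,t)$ we have $a<a_2$, and $\alpha\in\overline\E$. This gives the required uniformity as $x\to+\infty$, and likewise as $x\to-\infty$.
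\end{proof}

\section{Criterion for the validity of the semiclassical solution}\label{criterion}

In this section we prove the main result.

\begin{theorem}\label{main}
Let conditions {\bf (B)} hold and let $\alpha(x,t)$ be an expanding solution on $[0,T]$. Then $q$ follows $q_0$ on $[0,T]$ if and only if inequality \eqref{crit} holds.
\end{theorem}

We begin with identities that hold for every solution $q$. For a nonzero solution $W$ of \eqref{Lax} put $n=(|W_1|^2-|W_2|^2)/|W|^2$ and $\zeta=2iW_1\overline{W_2}/|W|^2$. Then $n^2+|\zeta|^2=1$, and direct calculation gives
\begin{gather}
\e\,\partial_x\ln|W|=yn,\qquad \e(\partial_t-2s\,\partial_x)\ln|W|=-y\,\Re(q\bar\zeta),\label{logW}\\
\e\zeta_x=-2is\zeta-2iqn-2yn\zeta .\label{zeta}
\end{gather}
By the first identity, the transfer matrix over an $x$-interval of length $L$ has norm at most $e^{yL/\e}$, and
\be\label{apriori}
\e\ln|\Psi_\pm|\le\mp\Im\theta,\qquad |D|\le|\Psi_-||\Psi_+|\le1 .
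\ee

We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. Suppose a sequence of subharmonic functions on a domain is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$, and a.e., to a subharmonic function, which majorizes its upper limit at every point. By \eqref{apriori} and Theorem \ref{splitth}, this applies in $\C^+$ to $\e\ln|D|$ and $\e\ln|\Psi_\pm(x,t,\cdot)|$, along any sequence $\e\to0$.

Assume \eqref{crit}, and let $U$ be any such limit of $\e\ln|D|$. On the connected set $\C^+\setminus\overline{\E_T}$ the function $U-\Lambda_T$ is subharmonic and nonpositive. It vanishes outside $\overline{\E_0}$, hence identically. By Lemma \ref{geom}, for $t<T$,
\be\label{U}
U=\Lambda_t\ \text{ outside }\overline{\E_t},\qquad U\le\Lambda_T<\Lambda_t\ \text{ in }\E_t .
\ee

The next proposition is the key step. The function $E$ in its proof measures the distance between the norm $W\mapsto|W(x,t)|$ on solutions of \eqref{Lax} and the norm predicted by $q_0$. It is modelled on the fact that the distance between two flat Hermitian metrics is subharmonic (compare \cite{Don}).

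\begin{proposition}\label{key}
Assume \eqref{crit}. Fix $x\in\R$ and $0<t<T$, and put $s_0=a(x,t)$. Then $\e\ln|\Psi_+(x,t,\cdot)|\to\psi_+(x,t,\cdot)$ in $L^1_{\rm loc}$ of the quadrant $\{s>s_0,\ y>0\}$.
\end{proposition}

\begin{proof}
Below, $\psi_\pm$ without arguments means $\psi_\pm(x,t,z)$. Relations between limit functions hold for a.e.\ $z$.

{\it Step 1: transfer matrices.} Let $M_v(z)$ be the transfer matrix of \eqref{Lax} from $(v,0)$ to $(x,t)$. It is entire in $z$, has determinant $1$, and is unitary for real $z$. Expressing it through the Jost solutions gives
\be\label{M1}
|D|\,\|M_v\|\le|\Psi_-(x,t)||\Psi_+(v,0)|+|\Psi_+(x,t)||\Psi_-(v,0)| .
\ee
For any two solutions $W,V$, split $W(v,0)$ into a multiple of $V(v,0)$ and an orthogonal vector. This gives
\be\label{M2}
|W(x,t)||V(v,0)|\le|W(v,0)||V(x,t)|+|\det(W,V)|\,\|M_v\| .
\ee
By \eqref{M1}, \eqref{apriori} and Theorem \ref{splitth}, the subharmonic function $\e\ln\|M_0\|$ is bounded, uniformly in $\e$, on a large upper semicircle. It vanishes on the diameter. Hence
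\be\label{Mb}
0\le\e\ln\|M_v\|\le(C+|v|)\,y\quad\text{in }\E_0 .
\ee
Moreover, $\e\ln\|M_v\|$ is Lipschitz in $v$ with constant $y$.

Given any sequence $\e\to0$, we can thus pass to a subsequence along which
\[
\e\ln|D|\to U,\qquad \e\ln|\Psi_\pm(x,t)|\to u_\pm\quad\text{in }\C^+,\qquad \e\ln\|M_v\|\to\tau_v\quad\text{in }\E_0 .
\]
The limits are subharmonic. The convergence holds in $L^1_{\rm loc}$ and outside a null set that does not depend on $v$. It suffices to prove that $u_+=\psi_+$ in the quadrant.

Let $z\in\E_0$. Lemma \ref{WKB} with $\lambda=\pm P$ gives
\be\label{init}
\e\ln|\Psi_\pm(v,0,z)|\to\psi_\pm(v,0,z)\qquad\text{if }\pm(v-\xi_0(s))\ge0 .
\ee
Put $\tau(z)=\tau_{\xi_0(s)}(z)$. Take $v=\xi_0(s)$ in \eqref{M1}, and in \eqref{M2} with $(W,V)=(\Psi_\mp,\Psi_\pm)$. We find that in $\E_0$ {\it each of the three numbers}
\be\label{three}
u_-+\psi_+^0,\qquad u_++\psi_-^0,\qquad U+\tau
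\ee
{\it is at most the larger of the other two.}

{\it Step 2: three subharmonic functions.} Define $\tilde\psi_\pm$ by \eqref{psi} with $\pm P$ in place of $R$. This function is harmonic in $\E_t\cup\{\pm(s-s_0)>0\}$, and equals $\psi_\pm$ at the points of that set with $\pm(s-s_0)\ge0$. On the part of that set lying in $\E_0$, put $d_\pm=\psi_\pm^0-\tilde\psi_\pm$.

On $\E_t\cup\Sigma_t$ let
\[
k=\psi_+^0-\psi_+^t=\psi_-^0-\psi_-^t>0,\qquad J=\int_{\xi_t(s)}^x\Im P(x',t,z)\,dx'\ge0 .
\]
Here we used Lemma \ref{geom}(iii) and the fact that $\Im P$ has the sign of $x'-\xi_t(s)$. The definitions give
\be\label{d}
\begin{gathered}
d_+=d_-=k+J\quad\text{in }\E_t,\\
d_\pm=k+J>k-J=\psi_\mp^0-\psi_\mp\quad\text{on }\Sigma_t\cap\{\pm(s-s_0)>0\}.
\end{gathered}
\ee
Now define
\[
E_\pm=\max(u_\pm-\tilde\psi_\pm,\ \tau-d_\pm),\qquad E_\infty=\max(u_+-\psi_+,\ u_--\psi_-).
\]
The function $E_\infty$ is subharmonic outside $\overline{\E_t}$, where $\psi_\pm$ are harmonic. We claim that $E_\pm$ agrees a.e.\ with a subharmonic function near every point $z_1$ where $d_\pm>0$.

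Consider $E_+$; the other case is symmetric. For $v\ge\xi_0(s)$ let $d_v=\psi_+(v,0,z)-\tilde\psi_+$. Take $v,w\ge\xi_0(s)$, and apply \eqref{M2} to $V=\Psi_+$ and all $W$ with $|W(w,0)|=1$. We get
\[
\|M_w\|\,|\Psi_+(v,0)|\le e^{y|v-w|/\e}|\Psi_+(x,t)|+|\Psi_+(w,0)|\,\|M_v\| .
\]
By \eqref{init}, this yields
\[
\tau_w-d_w\le\max\big(u_+-\tilde\psi_++y|v-w|-d_v-d_w,\ \ \tau_v-d_v\big).
\]
For $z$ near $z_1$ and $v,w$ near $\xi_0(\Re z_1)$ we have $y|v-w|<d_v+d_w$. Since $v$ and $w$ can be interchanged, $\max(u_+-\tilde\psi_+,\tau_v-d_v)$ does not depend on such $v$. For $v=\xi_0(s)$ it equals $E_+$. For a fixed $v$ slightly larger than $\xi_0(\Re z_1)$ it is subharmonic near $z_1$, because $d_v$ is then harmonic. The claim follows.

{\it Step 3: gluing.} Let $E=E_\pm$ in $\E_t\cap\{\pm(s-s_0)>0\}$, and $E=E_\infty$ outside $\overline{\E_t}$.

On the segment $\E_t\cap\{s=s_0\}$ we have $\tilde\psi_++\tilde\psi_-=\Lambda_t>\Lambda_T$. By continuity and \eqref{U}, $U\le\tilde\psi_++\tilde\psi_-$ near the segment. Subtract $\psi_+^0+\tilde\psi_-=\psi_-^0+\tilde\psi_+$ from the numbers \eqref{three}. They become
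\[
u_--\tilde\psi_-,\qquad u_+-\tilde\psi_+,\qquad \tau-d_++(U-\tilde\psi_+-\tilde\psi_-).
\]
The last one is at most $\tau-d_+=\tau-d_-$. Hence $E_+=E_-$ near the segment.

Next take $z$ outside $\overline{\E_t}$, near a point of $\Sigma_t\cap\{s>s_0\}$. Then $z\in\E_0$ by Lemma \ref{geom}(i), and $U=\psi_++\psi_-$ by \eqref{U}. Subtract $\psi_+^0+\psi_-$ from the numbers \eqref{three}. They become
\[
u_--\psi_-,\qquad u_+-\psi_++(\psi_-^0-\psi_--d_+),\qquad \tau-d_+ .
\]
By \eqref{d} and continuity, the middle one is at most $u_+-\psi_+$. Hence $E_\infty=E_+$ there. In the same way $E_\infty=E_-$ just outside $\Sigma_t\cap\{s<s_0\}$.

So $E$ agrees a.e.\ with a function that is subharmonic in $\C^+\setminus\{\alpha(x,t)\}$.

{\it Step 4: the maximum principle.} By \eqref{apriori}, $u_\pm-\psi_\pm\le-\Lambda_t$. By \eqref{Rest} and $b\in L^1$, the function $\Lambda_t$ is bounded and tends to $0$ uniformly as $y\to0$ or $z\to\infty$.

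By \eqref{Mb} and \eqref{d}, $\tau-d_\pm\le(C+|\xi_0(s)|)y$ in $\E_t$. There $y\le b(\xi_0(s),0)$, and $xb(x,0)\to0$ at infinity. So this majorant is also bounded and tends to $0$ uniformly as $y\to0$.

Thus $E$ is bounded above, its singularity at $\alpha(x,t)$ is removable, and the maximum principle gives $E\le0$. Outside $\overline{\E_t}$ we now have $u_\pm\le\psi_\pm$ and $u_++u_-\ge U=\psi_++\psi_-$. So $u_+=\psi_+$ there. In the quadrant $s>s_0$, the function $u_+-\psi_+$ is subharmonic and nonpositive, and it vanishes on an open set. Hence it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Sufficiency.} Assume \eqref{crit}. Divide a compact rectangle $K\subset\R\times(0,T)$ into rectangles $Q$ of diameter at most $\delta$. Constants in $O(\cdot)$ will depend only on $K$ and $h$. Let $a_0,b_0$ be the values of $a,b$ at the center of $Q$. Choose a closed disc $Z\subset\{s>\max_Qa,\ y>0\}$ on which $|z-a_0|=O(\delta)$. Denote the mean over $Q\times Z$ by $\langle\cdot\rangle$.

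By \eqref{apriori}, $\e\ln|D|\le\e\ln|\Psi_+|+\Im\theta\le0$, and $\e\ln|D|$ is bounded in $L^1(Z)$. So Proposition \ref{key} and dominated convergence give $\e\ln|\Psi_+|\to\psi_+$ in $L^1(Q\times Z)$.

Take $W=\Psi_+$ in \eqref{logW}. The function $\Re(q\bar\zeta)$ is bounded in $L^2(Q\times Z)$ by conservation of mass. By Lemma \ref{geom}(ii) and \eqref{Rest}, it converges weakly to
\[
-\frac1y(\partial_t-2s\,\partial_x)\psi_+=\Re R-(s-a)\frac{\Im R}y=b_0+O(\delta).
\]
Since $|\zeta|\le1$, we get $\liminf\langle|q|\rangle\ge b_0-O(\delta)$. Sum over $Q$, let $\delta\to0$, and exhaust $\R\times(0,T)$ by rectangles $K$. This gives $\liminf\iint|q|b\ge\iint b^2$. But $\iint|q|^2=\iint b^2$. Hence
\be\label{amp}
|q|\to b\quad\text{in }L^2(\R\times[0,T]).
\ee

Returning to a single $Q$, we conclude that
\[
\big\langle|q-b_0\zeta|^2+b_0^2n^2\big\rangle=\langle|q|^2\rangle+b_0^2-2b_0\langle\Re(q\bar\zeta)\rangle=O(\delta)
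\]
for small $\e$. Then \eqref{zeta} gives $\langle|\e\zeta_x+2ia_0\zeta|\rangle=O(\sqrt\delta)$. Integrating over intervals of length $\e|h|$ and using $|\zeta|^2=1-n^2$, we obtain
\[
\big\langle|\zeta(x+\e h)\overline{\zeta(x)}-e^{-2ia_0h}|\big\rangle=O(\sqrt\delta),\qquad
\big\langle|q(x+\e h)\overline{q(x)}-b^2e^{-2iah}|\big\rangle=O(\sqrt\delta).
\]
The strip where $(x+\e h,t)\notin Q$ contributes $o(1)$, because $|q|^2$ is uniformly integrable by \eqref{amp}. Summing over $Q$ and letting $\delta\to0$ proves the convergence \eqref{follow} on $K$. By \eqref{amp}, the complement of a large $K$ contributes arbitrarily little.

{\it Necessity.} Assume \eqref{follow}. Fix $z\in\C^+$ and a sequence $\e\to0$ that realizes the upper limit in \eqref{crit}. By dominated convergence we may integrate \eqref{follow} in $h$. So along a subsequence, for a.e.\ $(x,t)$ and every integer $L>0$,
\[
q(x+\e h,t)\,\frac{\overline{q(x,t)}}{|q(x,t)|}\to be^{-2iah}\quad\text{in }L^1([0,L],dh).
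\]
Fix $t$ such that this holds for a.e.\ $x$. Let $K_L(x)$ be the ZS transfer matrix over $[x,x+\e L]$ at time $t$. A constant phase factor of $q$ does not change its norm. Hence $\|K_L(x)\|\to\|e^{LB(x,t)}\|$ for a.e.\ $x$. Also $0\le\ln\|K_L\|\le Ly$ and $\|K_L^{-1}\|=\|K_L\|$.

The function $g(x)=\e\ln|\Psi_+(x,t,z)|$ is Lipschitz with constant $y$, and $g(x)-g(x+\e L)\le\e\ln\|K_L(x)\|$. Integration over $[-X,X]$ gives
\[
g(-X)-g(X)\le\frac1L\int_{-X}^X\ln\|K_L\|\,dx+O(\e L).
\]
By \eqref{apriori}, $\e\ln|D|\le g(-X)-g(X)-2Xy$. Therefore
\[
\limsup\e\ln|D|\le\int_{-X}^X\Big(\frac1L\ln\|e^{LB}\|-y\Big)dx .
\]
The eigenvalues of $B$ are $\pm iR$, so the integrand tends boundedly to $\Im R-y$ as $L\to\infty$. Letting $X\to\infty$ we obtain the bound $\Lambda_t(z)$. Letting $t\to T$ gives \eqref{crit}.
\end{proof}

Since $\Lambda_t$ is nonincreasing, Theorem \ref{main} identifies the breaking time of an expanding solution: it is the last time at which \eqref{crit} holds. For global solutions the criterion simplifies.

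\begin{corollary}\label{cor}
For a global expanding solution, $\max_xb(x,t)\to0$ as $t\to\infty$. Moreover, $q$ follows $q_0$ on every $[0,T]$ if and only if each compact subset of $\C^+$ contains $o(1/\e)$ eigenvalues.
\end{corollary}

\begin{proof}
By \eqref{Rest}, $\Lambda_t\ge-y^{-1}\int b^2dx$. So Lemma \ref{geom} forces the height of $\Sigma_t$ to decrease to $0$ at each $s\in I$. The convergence is uniform by Dini's theorem.

The measure $\frac1{2\pi}\Delta\ln|D|$ counts the eigenvalues. So the condition on eigenvalues says that every limit $U$ of $\e\ln|D|$ is harmonic in $\C^+$. If \eqref{crit} holds for all $T$, this follows from \eqref{U}. Conversely, a harmonic $U$ equals $\Lambda_t$ outside $\overline{\E_t}$ by unique continuation. Then $U=\lim_{t\to\infty}\Lambda_t\le\Lambda_T$, which gives \eqref{crit}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Strongly chirped data}

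Consider data that satisfy, for some $H>0$, the following conditions {\bf (C)}:
\begin{enumerate}
\item $a,b$ are holomorphic for $|\Im x|<H$ and smooth for $|\Im x|\le H$; they are real on $\R$, where $b>0$;
\item $a'$, $b$ and all their derivatives decay faster than any power of $|x|$ in the closed strip;
\item $|\Re b|<-\Im a$ on the line $\Im x=H$.
\end{enumerate}
Hopf's lemma, applied to $\Im a$, gives $a'<0$ on $\R$. So {\bf (B)} holds.

For fixed $H$ these data form a convex cone. For $H=\pi/2$ it contains the convolutions
\[
a=-\tanh*\,k_1,\qquad b=\sech*\,k_2
\]
with arbitrary Schwartz functions $0<k_2<k_1$, since $-\Im a=\pi k_1$ and $\Re b=\pi k_2$ on the upper line. The solitonless potentials of \cite{TVZ1} are, up to conjugation, the limiting case where $k_1,k_2$ are point masses at $0$. The chirped Gaussian $b=e^{-x^2}$, $a=-\mu\tanh x$ with $\mu\ge6$ satisfies {\bf (C)} for $H=\pi/4$. Indeed, at $x+i\pi/4$ we have $-\Im a=\mu\sech2x$ and $|b|\cosh 2x\le e^{1+\pi^2/16}<6$.

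\begin{theorem}\label{good}
Let conditions {\bf (C)} hold.
\begin{enumerate}
\item[(i)] There are no eigenvalues, for any $\e>0$.
\item[(ii)] The AH transform continues analytically to $\E$ and continuously to $I$, where $\Im f_0>0$. Locally uniformly on $I$,
\[
r(z,\e)=i\,e^{-2if_0(z)/\e}\,(1+O(\e)).
\]
\item[(iii)] There is a global expanding solution, and $q$ follows $q_0$ on $[0,T]$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Continue $Y_\pm$ to the line $\Im x=H$. They keep their normalizations at $\pm\infty$, because $B$ tends to a constant diagonal matrix uniformly in the strip. On this line, for $y\ge0$ and any nonzero solution of \eqref{Y},
\[
\e\big(|Y_1|^2-|Y_2|^2\big)'\ge2\big(y-\Im a-|\Re b|\big)|Y|^2>0 .
\]
The quantity $|Y_1|^2-|Y_2|^2$ is positive near $-\infty$ for $Y_-$, hence positive everywhere. For $Y_+$ it is negative everywhere. So $D\ne0$, which proves (i).

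On the same line both numbers $z-a\pm ib$ lie in $\C^+$. Let $\lambda$ be the product of their principal square roots. Then $\Im\lambda>0$, and $e^{2i\gamma}$, the quotient of these roots, has positive real part. So Lemma \ref{WKB} applies to $Y_+$ and $Y_-$ with the same $\gamma$. Locally uniformly in $\overline{\C^+}\setminus\{\mu_\pm\}$ it gives
\[
D=e^{i\hat F/\e}(1+O(\e)),\qquad \hat F(z)=\int_{\R+iH}(z-a-\lambda)\,dx .
\]
The function $\hat F$ is holomorphic in $\C^+$ and continuous up to $I$. It equals $F$ for large $y$ by Cauchy's theorem, so it is the continuation of $F$. Theorem \ref{splitth} now gives the continuation of $f_0$ and the formula for $r$.

Since $|D|\le1$, we have $\Im\hat F\ge0$. On $I$ we have $|D|^2=1-|N|^2\to0$. So $2\Im f_0=\Im\hat F>0$ there. Part (iii) follows from Proposition \ref{global} and Corollary \ref{cor}.
\end{proof}

\subsection{Breaking without a gradient catastrophe}

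For $\kappa\ge0$ define the data parametrically by
\be\label{ex}
a=-\tanh v,\qquad b=\sech v,\qquad x=v+\kappa\tanh v,\qquad v\in\R .
\ee
For $\kappa=0$ this is the conjugate of the first example of \cite{TV}, which has no eigenvalues. For every $\kappa$, conditions {\bf (B)} hold and $\Sigma$ is the upper unit semicircle. The functions $a,b$ are real analytic, and near $\pm\infty$ they are holomorphic functions of $e^{\mp x}$. So they are analytic in a strip and in two halfplanes $\pm\Re x\ge X$.

\begin{theorem}\label{bad}
For the data \eqref{ex} with any $\kappa>0$ the following statements hold.
\begin{enumerate}
\item[(i)] The AH transform continues analytically to $\E$. There is a global, real analytic expanding solution, and $\max_x|q_0(x,t)|\to0$ as $t\to\infty$.
\item[(ii)] There is $c>0$ such that, for all small $\e$, at least $c/\e$ eigenvalues have $\Im z\ge c$, and
\[
\max_x|q(x,t,\e)|\ge c\quad\text{for all }t .
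\]
For large $T$, $q$ does not follow $q_0$ on $[0,T]$.
\item[(iii)] The function $r$ continues meromorphically to $|z|<\hf$. There is no halfdisc $\{|z|<\rho\}\cap\C^+$ on which $\frac\e2\ln|r|\to\Im f_0$ a.e., even along a sequence $\e\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $R^2=z^2-2az+1$ and $dx=\big((1-a^2)^{-1}+\kappa\big)|da|$. Accordingly $F=F_0+\kappa F_1$, where
\[
F_0''=-\int_{-1}^1\frac{da}{R^3}=-\frac2{z(z^2-1)},\qquad F_1=\int_{-1}^1(z-a-R)\,da=-\frac2{3z}.
\]
As $F_0$ vanishes at infinity, we obtain
\be\label{Fex}
F(z)=\int_{-1}^1\frac{1-|s'|}{s'-z}\,ds'-\frac{2\kappa}{3z}.
\ee
Part (i) follows from Theorem \ref{splitth}, Proposition \ref{global} and Corollary \ref{cor}. In fact the solution is explicit. One checks directly that \eqref{hod} is solved by
\be\label{explicit}
t=\frac{1-|\alpha|}{b^2}+\frac\kappa3\big(|\alpha|^{-3}-1\big),\qquad
x+2at=-\sinh^{-1}\frac ab-\frac{\kappa a}3\big(2+|\alpha|^{-3}\big).
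\ee

Next we show that $D$ and $N$ continue holomorphically to $|z|<\hf$, with
\be\label{cont}
|D|+|N|\le e^{C/\e} .
\ee
For $x\ge X$ the vector $m=e^{-i(zx+S/2)/\e}Y_+$ solves
\[
m(x)=e_2-\frac1\e\int_x^\infty\diag\big(e^{2i(z+1)(x'-x)/\e},1\big)B_1(x')m(x')\,dx',\qquad
B_1=\begin{pmatrix}2i(a+1)&b\\-b&0\end{pmatrix}.
\]
The matrix $B_1$ is holomorphic and $O(e^{-\Re x})$ for $\Re x\ge X$. For $z$ in the upper half of the disc, we can rotate all integrations in the Neumann series to the direction $e^{i\pi/4}$. After the rotation the exponential has modulus at most $1$ in the whole disc, because $|\arg(z+1)|<\pi/6$. So the series converges there, and $|m(X)|\le e^{C/\e}$.

Transport to $x=0$ costs another factor $e^{C/\e}$. The solution $Y_-$ is treated in the same way, with the direction $-e^{-i\pi/4}$. Writing $N(z)=\Psi_-(z)\cdot\overline{\Psi_+(\bar z)}$, we obtain \eqref{cont}.

By Theorem \ref{splitth}, $|N(0)|\to1$, and $\e\ln|D|\to-\Im F$ outside $\overline\E$. So every sequence $\e\to0$ has a subsequence along which $\e\ln|D|\to U$ in $\C^+\cup\{|z|<\hf\}$ and $\e\ln|N|\to V$ in $\{|z|<\hf\}$. Both limits are subharmonic and not identically $-\infty$. Such functions are bounded above near $0$, and their circular means are convex in the logarithm of the radius. Therefore, as $\rho\to0$,
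\be\label{means}
\int_0^{\pi}\big(|U|+|V|\big)(\rho e^{i\varphi})\,d\varphi=O\Big(\ln\frac1\rho\Big),
\qquad\text{whereas}\qquad
\int_0^\pi\Im F(\rho e^{i\varphi})\,d\varphi\ge\frac{4\kappa}{3\rho}
\ee
by \eqref{Fex}. Convergence as in (iii) would give $V-U=\Im F+\Im G$ a.e.\ in a halfdisc. Since $G$ is bounded near $0$, this contradicts \eqref{means}. Thus (iii) holds.

Suppose the eigenvalue count in (ii) were false. Then there would be $\e_j\to0$ with fewer than $1/(j\e_j)$ eigenvalues in $\Im z\ge1/j$. A limit $U$ along this sequence would be harmonic in $\C^+$. By unique continuation it would equal $-\Im F$ there, again contradicting \eqref{means}.

The eigenvalues do not depend on $t$. They belong to an operator that differs from the selfadjoint operator $i\e\sigma_3\partial_x$ by a multiplication of norm $\max_x|q(x,t,\e)|$. So this maximum is at least $c$. The last claim of (ii) follows from Corollary \ref{cor}, once we know that a fixed compact set contains more than $o(1/\e)$ eigenvalues. This holds because, as just shown, no limit $U$ is harmonic in $\C^+$.
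\end{proof}

\begin{remark}
The pole of $F$ at $0$ shortens the proof, but it is not the cause of the break. Replace $a$ in \eqref{ex} by $-\mu\tanh v$ with $\mu>1$, and put $\beta=\sqrt{\mu^2-1}$. The same elementary integrals show that $F$ is the Cauchy transform of the Lipschitz density
\[
(\mu-|s|)_+-(\beta-|s|)_++\frac\kappa{2\beta^3}(\beta^2-s^2)_+ .
\]
So $F$ is bounded, and Proposition \ref{global} applies. The bound \eqref{cont} and the asymptotics of $D$ for $|z|>2$ are uniform for $\mu$ near $1$. Hence the argument for (ii) can be run along sequences $(\e_j,\mu_j)\to(0,1)$. It shows that (ii) holds for all $\mu>1$ sufficiently close to $1$.
\end{remark}

\begin{remark}
The terms with $\kappa$ in \eqref{explicit} form Talanov's solution with parabolic density. For that solution, and its relation to the $\sech$ pulse in the unchirped case, see \cite{BJM}. Numerical comparisons of chirped Talanov pulses with the NLS evolution are given in \cite{DORS}.
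\end{remark}

\end{document}
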